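\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Calder\'on projector for perturbed Dirac operators]
{Calder\'on projector for perturbed Dirac operators: a short proof of
existence and continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Himpel, Kirk and Lesch on the
Calder\'on projector of a Dirac operator with a bounded nonlocal
perturbation. Existence and continuity are both read off from one jump
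problem for $L^2_1$ sections, and an elementary inequality of Krein and
Lax carries the resulting Lipschitz estimate over to $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Himpel, Kirk and
Lesch \cite{HKL}. We first recall where the question comes from.

When a closed manifold is cut in two, Nicolaescu's theorem \cite{Ni}
computes the spectral flow of a path of Dirac operators from the Cauchy
data spaces of the pieces, that is, from the boundary values of
solutions. For this these spaces must be Lagrangian, and the orthogonal
projections onto them, the Calder\'on projectors, must move continuously.
Gauge theory leads outside the class of differential operators: a
holonomy perturbation of the Chern--Simons function adds to the odd
signature operator a term which is bounded on $L^2$ but nonlocal, and
unique continuation may be lost. The following theorem was proved in
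\cite{HKL} to handle such terms. The classes $\cD$ and $\cV$ and their
topologies are defined in Section \ref{setup}.

\bigskip

\noindent{\bf Theorem} (Himpel--Kirk--Lesch){\bf .} {\em Let $X$ be a
compact manifold with boundary $\Sigma$, let $\cD$ be the set of Dirac
operators on $E\to X$ which are cylindrical near $\Sigma$, and let $\cV$
be the set of bounded self--adjoint operators supported away from
$\Sigma$. For every $(D,V)\in\cD\times\cV$ the Calder\'on projector
$C(D+V)$ exists, and it is the orthogonal projection onto the Cauchy data
space, a Lagrangian subspace of $L^2(\Sigma,E)$. For every $n\ge0$,
\[
C:\bigl\{(D,V)\in\cD\times\cV\,\big|\,\dim Z_0(D+V)=n\bigr\}
\longrightarrow\cB(L^2(\Sigma,E))
\]
is continuous in the operator norm.}

\bigskip

Here $Z_0(D+V)$ is the kernel of the doubled operator. It consists of two
copies of the space of solutions which vanish near $\Sigma$.

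The proof in \cite{HKL} starts from the mapping properties of the Poisson
operator of $D$ \cite{BW}. It then builds an approximate Poisson operator
from the tangential operator $B$, estimates it in Sobolev norms, and
compares $C$ with a spectral projection of $B$, whose continuity is a
further input. Boo{\ss}-Bavnbek, Lesch and Zhu \cite{BLZ} developed this
method for general first order operators. The simplest earlier approach
that we know, and the closest to ours, is that of Boo{\ss}-Bavnbek, Deng,
Zhou and Zhu \cite{BDZZ}. It treats elliptic differential operators of
any order, a generality we do not attempt, but not nonlocal terms. There
the projector is taken from Seeley's pseudodifferential theory \cite{Se}.
Continuity in the higher Sobolev norms is proved in turn for solution
spaces, for their traces and for the projectors, with the help of
Neubauer's results on sums and intersections of closed subspaces. Duality
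and interpolation then lead down to $L^2$.

We keep from \cite{BDZZ} the idea of working first in the trace space
$L^2_{1/2}(\Sigma,E)$. Our point is that in this space a single linear
system yields existence and continuity together. With $T=D+V$ and
$\gamma$ the Clifford multiplication by the normal, the system is
\[
Tu=Tv=0,\qquad u|_\Sigma+\gamma v|_\Sigma=\xi .
\]
The Fredholm alternative on the double of $X$ solves it in $L^2_1$.
Green's formula makes the two summands of $\xi$ orthogonal, so
$C\xi=u|_\Sigma$, and boundedness on $L^2$ costs nothing. Subtracting two
such systems bounds $C'-C$ on $L^2_{1/2}$. Since $C'-C$ is symmetric, the
Cauchy--Schwarz inequality turns this into the same bound on $L^2$. The
argument uses no parametrix or spectral projection at the boundary, no
theory of elliptic boundary problems, no calculus of subspaces and no
unique continuation. It also gives a Lipschitz estimate at each point,
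in terms of the sup norm of the coefficients.

The individual tools are old. The double is that of \cite[Ch.~9]{BW}, and
its description by pairs of sections and the computation of its kernel
follow \cite[Sec.~3.1]{HKL}. Treating layer potentials through their
jumps in the energy space is customary in potential theory; see
\cite{Co,CHRT}. The passage from one norm to another is due to Krein
\cite{Kr} and Lax \cite{La}. We prove what we use of all these.

Section \ref{setup} fixes notation and contains two short estimates.
Existence and continuity are Theorems \ref{existence} and
\ref{continuity}. Proposition \ref{poisson}, which is not needed for
either, shows that our projector and Cauchy data space are the ones
defined in \cite{HKL}, and recovers the Poisson operator. Section
\ref{application} treats small perturbations.

\section{Basic set-up}\label{setup}

\subsection{Dirac operators and their perturbations}

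Let $X$ be a compact Riemannian manifold with boundary $\Sigma$ and $E$ a
Hermitian vector bundle over $X$. Both are products near $\Sigma$, with
inward normal coordinate $x$. The norm of the Sobolev space $L^2_s$ is
written $\|\cdot\|_s$. Inner products and orthogonality always refer to
$L^2$. We write $\varrho$ for restriction to $\Sigma$ and put
\[
W:=L^2_{1/2}(\Sigma,E).
\]

The class $\cD$ consists of the formally self--adjoint operators of Dirac
type which on some collar of $\Sigma$ satisfy
\begin{equation}\label{product}
D=\gamma(\partial_x+B),\qquad \gamma^2=-\Id,\quad\gamma^*=-\gamma,\quad
B\gamma=-\gamma B .
\end{equation}
Here $\gamma$ is an endomorphism of $E|_\Sigma$ and $B$ is a self--adjoint
elliptic differential operator of first order on $\Sigma$. Both may vary
with $D$, and so may the width of the collar.

The class $\cV$ consists of the bounded self--adjoint operators $V$ on
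$L^2(X,E)$ for which there is a compact set $S\subset X\setminus\Sigma$
such that $Vu$ vanishes outside $S$ for all $u$. Taking adjoints, one has
$V=1_SV1_S$.

Cover $X$ by finitely many compact pieces of charts over which $E$ is
trivialized, using product charts along $\Sigma$. The distance between
$(D,V)$ and $(D',V')$ is
\[
\delta:=\sup|\text{coefficients of }D'-D|+\|V'-V\|_{\cB(L^2)} .
\]
Families which are continuous in the sense of \cite{HKL} are continuous
for this distance. Objects belonging to $(D',V')$ will carry a prime.
The letter $c$ and the symbol $O(\cdot)$ involve constants which may
depend on $(D,V)$ but not on $(D',V')$.

Apart from Section \ref{secpoisson} and the application, the only
analysis we use is the following textbook material (see \cite{BW,LM}).
\begin{enumerate}
\item[(a)] The trace map $\varrho:L^2_1(X,E)\to W$ is bounded and onto. A
section which is $L^2_1$ on both sides of a hypersurface is $L^2_1$
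across it exactly when its two traces agree.
\item[(b)] Integration by parts gives, for $T=D+V$, Green's formula
\begin{equation}\label{green}
\ip{Tu}{v}-\ip{u}{Tv}=\ip{\varrho u}{\gamma\varrho v},
\qquad u,v\in L^2_1(X,E).
\end{equation}
\item[(c)] On a {\em closed} manifold, let $P:L^2_1\to L^2$ be the sum of
a formally self--adjoint elliptic differential operator of first order
and a bounded self--adjoint operator on $L^2$. Then
$\|f\|_1\le c(\|Pf\|_0+\|f\|_0)$, the kernel of $P$ is
finite--dimensional, and the range of $P$ is $(\ker P)^\perp$.
\end{enumerate}

\subsection{Two estimates}

\begin{lemma}[Krein \cite{Kr}, Lax \cite{La}]\label{twonorms}
Let $A$ be a bounded self--adjoint operator on $L^2(\Sigma,E)$ such that
$AW\subset W$ and $\|A\xi\|_{1/2}\le\kappa\|\xi\|_{1/2}$ for $\xi\in W$.
Then $\|A\|_{\cB(L^2)}\le\kappa$.
\end{lemma}

\begin{proof}
Let $\xi\in W$ with $\|\xi\|_0=1$. Then
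$\|A^m\xi\|_0^2=\ip{A^{2m}\xi}{\xi}\le\|A^{2m}\xi\|_0$. By induction, for
$m=1,2,4,8,\dots$,
\[
\|A\xi\|_0^m\le\|A^m\xi\|_0\le c\,\kappa^m\|\xi\|_{1/2}.
\]
Take $m$-th roots, let $m\to\infty$, and use the density of $W$ in $L^2$.
\end{proof}

The second estimate is needed only when $\gamma$ varies.

\begin{lemma}\label{gamma}
For small $\delta$ one has $\|\gamma'-\gamma\|_{\cB(W)}\le c\delta$.
\end{lemma}

\begin{proof}
The coefficients of $\gamma$ and $\gamma B$ are those of $D$ along
$\Sigma$. Hence $g:=\gamma'-\gamma$ is $O(\delta)$ on $L^2$, while
$\gamma'B'-\gamma B$ and $B'-B$ are $O(\delta)$ as maps $L^2_1\to L^2$.
By \eqref{product}, so is
\[
B'g=(\gamma B-\gamma'B')-(B'-B)\gamma .
\]
For small $\delta$ the estimate in (c) for $B$ holds for $B'$ with twice
the constant, so $g$ is $O(\delta)$ on $L^2_1(\Sigma,E)$ too. As $g$
commutes with $\partial_x$, it is then $O(\delta)$ on
$L^2_1([0,1]\times\Sigma,E)$. Now take traces, using (a).
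\end{proof}

\section{The Calder\'on projector and the Poisson operator}

\subsection{The jump problem on the double}

Fix $T=D+V$. On the space $\cH:=L^2_1(X,E)\oplus L^2_1(X,E)$, which does
not depend on $T$, define
\[
\tilde T(u,v):=(Tu,-Tv),\qquad J(u,v):=\varrho u+\gamma\varrho v,
\]
and combine these into the bounded operator
\[
F:=(\tilde T,J):\cH\longrightarrow L^2(X,E)^2\oplus W,
\qquad Z_0=Z_0(T):=\ker F .
\]

Let $\tilde X$ be the closed manifold formed from two copies of $X$. Glue
the two copies of $E$ to a bundle $\tilde E$ by representing a pair
$(u,v)$ on the two--sided collar as
\[
w(x)=u(x)\quad(x>0),\qquad w(x)=-\gamma v(-x)\quad(x<0).
\]
By \eqref{product} the pair $(Du,-Dv)$ is then represented by
$\gamma(\partial_x+B)w$ on both sides of $x=0$. Thus $D\oplus(-D)$ is a
formally self--adjoint elliptic operator on $\tilde X$ with smooth
coefficients. The jump of $w$ at $x=0$ is $J(u,v)$, so
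$L^2_1(\tilde X,\tilde E)=\ker J$ by (a). In particular $Z_0$ is the
kernel of the doubled operator, as in \cite{HKL}, and (c) gives
\begin{equation}\label{alternative}
\dim Z_0<\infty,\qquad \tilde T(\ker J)=Z_0^\perp\subset L^2(X,E)^2 .
\end{equation}
Set
\[
L:=\{\varrho u\mid u\in L^2_1(X,E),\ Tu=0\},\qquad
N:=\{u\in L^2_1(X,E)\mid Tu=0,\ \varrho u=0\}.
\]

\begin{prop}\label{jump}
One has $L\perp\gamma L$, $Z_0=N\oplus N$, and
$F(\cH)=Z_0^\perp\oplus W$.
\end{prop}

\begin{proof}
The first claim is \eqref{green}. If $(u,v)\in Z_0$, then
$\varrho u=-\gamma\varrho v$ lies in $L\cap\gamma L=0$, which gives the
second. Since elements of $N$ have trace zero, \eqref{green} now shows
that $\tilde T(\cH)\subset Z_0^\perp$. Given $h\in Z_0^\perp$ and
$\xi\in W$, choose $w\in\cH$ with $Jw=\xi$ by (a), and then $f\in\ker J$
with $\tilde Tf=h-\tilde Tw$ by \eqref{alternative}. Then
$F(w+f)=(h,\xi)$.
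\end{proof}

\subsection{Existence of the Calder\'on projector}

The {\em Cauchy data space} $\Lambda$ is the closure of $L$ in
$L^2(\Sigma,E)$, and the {\em Calder\'on projector} $C=C(T)$ is the
orthogonal projection onto $\Lambda$. (Section \ref{secpoisson} shows
that this agrees with \cite{HKL}.)

\begin{thm}\label{existence}
The space $\Lambda$ is Lagrangian, i.e.\ $\Lambda^\perp=\gamma\Lambda$.
For every $\xi\in W$ the equation $F(u,v)=(0,\xi)$ is solvable, and each
solution satisfies $C\xi=\varrho u$.
\end{thm}

\begin{proof}
By Proposition \ref{jump} a solution exists, and it splits
$\xi=\varrho u+\gamma\varrho v$ with $\varrho u\in\Lambda$ and
$\gamma\varrho v\in\gamma\Lambda\subset\Lambda^\perp$. So
$C\xi=\varrho u$. The closed subspace $\Lambda\oplus\gamma\Lambda$
contains the dense subspace $W$, and is therefore all of $L^2(\Sigma,E)$.
\end{proof}

\subsection{Continuous dependence on the operator}

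The closed subspace $M:=\cH\cap Z_0^\perp$ is a complement of $Z_0$ in
$\cH$. By Proposition \ref{jump} and the open mapping theorem there is a
constant $a$ with
\begin{equation}\label{lower}
\|w\|_1\le a\|Fw\|,\qquad w\in M.
\end{equation}

\begin{thm}\label{continuity}
For each $(D,V)\in\cD\times\cV$ there are $c,\delta_0>0$ with the
following property. If $(D',V')\in\cD\times\cV$ has distance
$\delta\le\delta_0$ from $(D,V)$, then $\dim Z_0'\le\dim Z_0$, and in the
case of equality
\[
\|C(D'+V')-C(D+V)\|_{\cB(L^2(\Sigma,E))}\le c\delta .
\]
\end{thm}

\begin{proof}
The definition of $\delta$ and Lemma \ref{gamma} give
$\|F'-F\|=O(\delta)$. For small $\delta$, \eqref{lower} therefore implies
\[
\|w\|_1\le2a\|F'w\|,\qquad w\in M.
\]
Hence $M\cap Z_0'=0$ and $\dim Z_0'\le\dim Z_0$. If the dimensions agree,
$M$ is a complement of $Z_0'=\ker F'$ as well. Given $\xi\in W$, we may
then choose the solutions of $Fw=(0,\xi)$ and $F'w'=(0,\xi)$ both in $M$.
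As $F'(w'-w)=(F-F')w$, we obtain
\[
\|w'-w\|_1\le2a\|F'-F\|\,\|w\|_1\le2a^2\|F'-F\|\,\|\xi\|_{1/2}.
\]
By Theorem \ref{existence}, $(C'-C)\xi$ is the trace of the first
component of $w'-w$. Thus
$\|(C'-C)\xi\|_{1/2}\le c\delta\|\xi\|_{1/2}$, and Lemma \ref{twonorms}
applies to $A=C'-C$.
\end{proof}

\subsection{The Poisson operator}\label{secpoisson}

It remains to compare definitions. Let $\tilde G:L^2(X,E)^2\to\ker J$ be
the bounded operator which inverts $\tilde T:\ker J\cap Z_0^\perp\to
Z_0^\perp$ and vanishes on $Z_0$. The Poisson operator of
\cite[Sec.~3.2]{HKL} is $K=r^+\tilde G\varrho^*\gamma$, where $r^+$
denotes restriction to the first copy of $X$. Written out, it is the
bounded map $K:L^2_{-1/2}(\Sigma,E)\to L^2(X,E)$ determined by
\begin{equation}\label{defK}
\ip{K\xi}{h}=\ip{\gamma\xi}{\varrho f_+},\qquad
h\in L^2(X,E),\quad (f_+,f_-)=\tilde G(h,0).
\end{equation}
In \cite{HKL} the boundary value of a solution $u\in L^2_{1/2}(X,E)$ of
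$Tu=0$ is the limit $u(0)$ in $L^2(\Sigma,E)$ of the restrictions $u(x)$
to $\{x\}\times\Sigma$. The Cauchy data space is the set of these limits,
and the Calder\'on projector is $\xi\mapsto(K\xi)(0)$. By the next
proposition, these objects exist and are our $\Lambda$ and $C$.

Here we also use elliptic regularity, the fact that the Sobolev spaces
form interpolation scales, and the fact that the traces
$\varrho\partial_x^j\phi\in L^2_{k-j-1/2}$, $0\le j<k$, of a section
$\phi\in L^2_k$ can be prescribed at will \cite[Ch.~1]{LM}.

\begin{prop}\label{poisson}\hfill
\begin{enumerate}
\item $K$ maps $L^2_s(\Sigma,E)$ boundedly to solutions of $Tu=0$ in
$L^2_{s+1/2}(X,E)$ for $|s|\le1/2$. If $V=0$, this holds for all
$s\ge-1/2$.
\item Every solution $u\in L^2_{1/2}(X,E)$ of $Tu=0$ has a boundary value
$u(0)\in\Lambda$. If $u(0)=0$, then $u$ vanishes near $\Sigma$.
\item $(K\xi)(0)=C\xi$ for all $\xi\in L^2(\Sigma,E)$.
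\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\xi\in W$, and let $w=(u,v)\in M$ solve $Fw=(0,\xi)$. For
$f=(f_+,f_-)$ as in \eqref{defK} we have $\varrho f_-=\gamma\varrho f_+$.
Since $w\perp Z_0$, Green's formula yields
\[
\ip{u}{h}=\ip{w}{\tilde Tf}
=-\ip{\varrho u}{\gamma\varrho f_+}+\ip{\varrho v}{\gamma\varrho f_-}
=\ip{\gamma\xi}{\varrho f_+}.
\]
So $K\xi=u$. Hence $K:W\to L^2_1(X,E)$ is bounded by \eqref{lower}, and
\begin{equation}\label{traceK}
TK\xi=0,\qquad\varrho K\xi=C\xi\qquad(\xi\in W).
\end{equation}
Interpolation and density give the claim for $|s|\le1/2$.

Now let $V=0$ and $\xi\in L^2_{k-1/2}$, with $k\ge2$ an integer. Choose
$\phi\in L^2_k(X,E)$ with $\varrho\partial_x^j\phi=(-B)^j\xi$ for $j<k$.
Then $\varrho\partial_x^jD\phi=0$ for $j<k-1$, so
$(D\phi,0)\in L^2_{k-1}(\tilde X,\tilde E)$. By elliptic regularity both
components of $(\phi,0)-\tilde G(D\phi,0)$ are in $L^2_k$. This pair
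differs from $w$ by an element of $Z_0$, which is smooth, so
$K\xi\in L^2_k$. The closed graph theorem and interpolation finish (1).

(2) Choose $\epsilon>0$ so that $[0,2\epsilon]\times\Sigma$ misses $S$
and \eqref{product} holds there. Let $(\psi_j)$ be an orthonormal basis
with $B\psi_j=\lambda_j\psi_j$. For $0<x\le\epsilon$ the solution $u$ is
smooth and
\[
u(x)=\sum_jb_j(u)e^{-\lambda_jx}\psi_j
\]
with constants $b_j(u)$. The inequality
$\int_0^\epsilon\|(\Id+|B|)^s\phi(x)\|_0^2\,dx\le c\|\phi\|_s^2$ holds on
$L^2_s(X,E)$ for $s=0,1$, hence for $s=1/2$. Apply it to $u$. As
$(1+|\lambda|)\int_0^\epsilon e^{-2\lambda x}dx\ge\epsilon e^{-2\epsilon}$
for all real $\lambda$, we get $\sum|b_j(u)|^2<\infty$. Since
$e^{-\lambda x}\le1+e^{-\lambda\epsilon}$ and $u(\epsilon)\in L^2$,
dominated convergence gives $u(x)\to u(0)=\sum b_j(u)\psi_j$ in $L^2$. If
$u(0)=0$, all $b_j(u)$ vanish, and so does $u$ on the collar.

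Away from $\Sigma$ the section $u$ is in $L^2_1$, because
$Du=-Vu\in L^2$. Let $v\in L^2_1(X,E)$ solve $Tv=0$. Since $V=1_SV1_S$,
Green's formula holds on $X\setminus([0,x)\times\Sigma)$, and it gives
$\ip{u(x)}{\gamma v(x)}=0$. Letting $x\to0$, we find
$u(0)\in(\gamma L)^\perp=\Lambda$.

(3) By \eqref{traceK}, $b_j(K\xi)=\ip{C\xi}{\psi_j}$ for $\xi\in W$. Each
$b_j$ is continuous for the norm of $L^2(X,E)$, so this identity extends
to all $\xi\in L^2(\Sigma,E)$.
\end{proof}

Theorems \ref{existence} and \ref{continuity}, together with this
identification, prove the theorem stated in the introduction.

\section{An application}\label{application}

For small perturbations the hypothesis on $Z_0$ holds automatically.

\begin{cor}
Let $X$ be connected and $\Sigma\ne\emptyset$. Then the pairs with
$Z_0(D+V)=0$ form an open neighborhood of $\cD\times\{0\}$ in
$\cD\times\cV$, and $C$ is continuous on it.
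\end{cor}

\begin{proof}
Openness and continuity follow from Theorem \ref{continuity}. On a
connected manifold, a solution of $Du=0$ which vanishes on a nonempty
open set is zero \cite[Ch.~8]{BW}. Hence $Z_0(D)=0$, by Propositions
\ref{jump} and \ref{poisson}(2).
\end{proof}

This is the case used in \cite[Sec.~3.4]{HKL}, where $D$ is a twisted odd
signature operator on a 3-manifold and $V$ comes from the Hessian of a
small holonomy perturbation. For the gauge theoretic estimates on that
Hessian, and for the deduction of Taubes' theorem, we refer to
\cite{HKL}.

\end{document}
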